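# Matrix product density operators with no approximate renormalization group flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some matrix product density operators (MPDOs) have no converging exact renormalization group (RG) flow. We show that allowing an error does not restore one, and that the failure can be total. We give a separable MPDO on qubits from which not even one qubit can be removed, in a block of any length, at a fixed small error. Related MPDOs are incompressible at any prescribed error below one, and a volume law for the compressed dimension already occurs in the trivial phase. Our main result covers all local channel circuits. We construct a separable MPDO with three qubits per site that cannot be encoded into fewer than $(3-o(1))L$ qubits and decoded again by circuits of range $o(L)$, where $L$ is the length of the chain. Its entire mixed-state phase therefore cannot be coarse-grained. The proof rests on a local form of relative property (T).

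## I. Introduction

Real-space renormalization reduces the classification of matrix product states to that of their fixed points. A block of any length can be mapped reversibly to a site of bounded dimension, and repeating this map removes the short-range structure [1].

For mixed states, phases are defined by two-way conversion with local quantum channels [2–4]. The RG fixed points among MPDOs were introduced in Ref. [5], and their algebraic structure has been studied in Refs. [6–8]. One would like to carry every MPDO to such a fixed point by a reversible coarse-graining.

Kato [6] showed that this cannot always be done exactly. He exhibited an MPDO whose blocks of length $l$ need dimension $(l+1)(l+2)/2$ under exact compression. He also derived a pre-bialgebra structure for a subclass that does have an exact flow. He concluded that a classification requires approximate RG flows, and left their analysis open.

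That counterexample is fragile. It is exponentially close to the maximally mixed state, so an exponentially small error allows compression to dimension one. The later works on flows and phase equivalence that we know of treat particular families connected to fixed points [9,10].

In this paper we show that approximate RG flows do not exist in general.

1. **Blocks (Theorem 1).** For an explicit qubit MPDO, compressing a block with error $\epsilon$ requires dimension at least $\sqrt{1-263\epsilon}\;2^l$. Other MPDOs need a constant fraction of the full dimension at any prescribed error $\epsilon<1$.
2. **The trivial phase (Theorem 2).** An exponential lower bound also holds for an MPDO prepared from a product state by a constant-depth circuit.
3. **Arbitrary circuits (Theorem 3).** There is an MPDO whose number of qubits per site cannot be lowered by any encoder and decoder of range $o(L)$. The circuits may use disentanglers and ancillas of any finite dimension, and their individual gates need not be reversible.

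The first result replaces a quadratic bound at zero error by one of the largest possible order at constant error. The third is optimal in both the rate and the order of the range.

Several earlier ideas are closely related. Wolff, Christandl, Durhuus, Hirche and Winter [11] showed, using random constructions, that one side of a bipartite state can be incompressible at a constant loss of mutual information even when the other side is small. Song and Zong [12] obtained this with a binary classical reference. Theorem 1 realizes that phenomenon in all blocks of one explicit translation-invariant tensor. Theorem 3 concerns a different setting, in which the channels act everywhere and no reference system is left untouched. Known obstructions for local channel circuits, based on anomalies [13] or translation symmetry [14,15], concern long-range entanglement, whereas our states are separable.

Our spectral estimates use the ping-pong argument behind relative property (T), due to Burger, Shalom and Kassabov [16–18]. Quantum expanders built from Clifford unitaries appear in Ref. [19], and depth-one constructions in Ref. [20]. The new technical ingredient is Lemma 2, which makes the ping-pong argument work for reduced states on an interval, where the symmetry group does not act.

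The paper is organized as follows. Section II fixes the notation and defines approximate RG transformations. Section III treats block compression, and Sec. IV gives the example in the trivial phase. Section V states the result for general circuits and its consequence for phases. The technical proofs are in the Appendices.

## II. Preliminary

**Notations.** The chain is the ring $\Lambda_L=\mathbb Z_L$. For $J\subset\Lambda_L$, we write $J^r$ for the set of sites within distance $r$ of $J$, and $J+m$ for a translate. On any finite-dimensional system, $\tau$ is the normalized trace and $\pi$ is the maximally mixed state. Identity channels are omitted, and entropies are in bits.

We use the trace distance, the fidelity and the affinity,

$$
T(\rho,\nu)=\tfrac12\|\rho-\nu\|_1,\qquad F(\rho,\nu)=\|\sqrt\rho\sqrt\nu\|_1^2,\qquad \mathrm{Aff}(\rho,\nu)=\mathrm{tr}\sqrt\rho\sqrt\nu .
$$

The affinity is multiplicative under tensor products and equals $|\langle\psi|\phi\rangle|^2$ on pure states. It does not decrease under channels [21]. The Powers–Størmer and Fuchs–van de Graaf inequalities [22,23] give

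$$
1-\mathrm{Aff}\le T\le\sqrt{2(1-\mathrm{Aff})},\qquad F\ge(1-T)^2. \tag{1}
$$

A channel $\Phi$ on a system $B$ with Kraus operators $K_i$ has entanglement fidelity $F_e(\Phi)=\sum_i|\tau(K_i)|^2$. This equals one only for the identity channel. If $\Phi=\mathcal F\circ\mathcal E$ passes through a system $\tilde B$, then

$$
F_e(\Phi)\le(\dim\tilde B/\dim B)^2. \tag{2}
$$

Indeed, cyclicity of the trace gives $(\dim B)^2F_e(\mathcal F\circ\mathcal E)=(\dim\tilde B)^2F_e(\mathcal E\circ\mathcal F)$.

### A. Matrix product density operators

An MPDO with local dimension $d$ and bond dimension $D$ is a family of states

$$
\rho^{(L)}\propto\sum_{\mathbf i,\mathbf j}\mathrm{tr}\big(M^{i_1j_1}\cdots M^{i_Lj_L}\big)\,|i_1\dots i_L\rangle\langle j_1\dots j_L| ,
$$

where the $D\times D$ matrices $M^{ij}$ do not depend on $L$. We normalize by dividing by the trace. Ref. [6] asks the tensor itself to give unit trace, and the example of Sec. IV meets this stricter convention.

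### B. Approximate RG transformations

**Definition 1.** Let $B$ be an interval of $l$ sites and $A$ its complement. An *$\epsilon$-compression* of $B$ is a pair of channels $\mathcal E:B\to\tilde B$ and $\mathcal F:\tilde B\to B$ with

$$
T\big(\mathcal F\circ\mathcal E(\rho^{(L)}),\rho^{(L)}\big)\le\epsilon .
$$

We write $d_\epsilon(l,L)$ for the smallest possible $\dim\tilde B$.

For $\epsilon=0$ this is the exact local compression of Ref. [6], which is governed by the Koashi–Imoto decomposition [24]. Iterated block transformations compose to a single block transformation. A converging block RG flow with error $\epsilon$ therefore requires $d_\epsilon(l,L)$ to stay bounded as $l$ grows.

More general schemes use overlapping gates.

**Definition 2.** A channel between two chains on $\Lambda_L$ has *range $r$* if it has an isometric dilation $V$, with a finite-dimensional environment $E_i$ at each site, that satisfies the following condition. Let $O_1,\dots,O_n$ act on the output and environment in regions $J_1,\dots,J_n$ whose $r$-neighborhoods are pairwise disjoint. Then each $V^\dagger O_jV$ is supported on $J_j^r$, and

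$$
V^\dagger O_1\cdots O_nV=\prod_j V^\dagger O_jV. \tag{3}
$$

Every circuit of local channels with light cones of radius $r$ has range $r$. Ranges add under composition. The output dimension may vary from site to site and may equal one, so block transformations are included.

Following Ref. [4], two families of states are in the *same phase* if each is mapped to the other, with vanishing error, by channels of range $o(L)$. This includes the definitions based on circuits of constant or polylogarithmic range.

## III. Convergence of approximate RG flow for MPDOs

### A. Classical MPDOs

The counterexample of Ref. [6] is $3^{-L}(\mathbb 1+t^{\otimes L})$, where $t$ is a traceless diagonal $3\times3$ matrix with $\|t\|\le1$. Replacing a block by $\pi$ changes this state by at most $(2/3)^L$ in trace norm. A standard covering argument shows that no classical example can survive a constant error.

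**Proposition 1.** If an MPDO of bond dimension $D$ is diagonal in a product basis, then $d_\epsilon(l,L)\le(1+2/\epsilon)^{D^2}$.

*Proof.* Write $\rho^{(L)}=\sum_xp_x\,\rho_{A|x}\otimes|x\rangle\langle x|_B$. The states $\rho_{A|x}$ lie in the trace-norm unit ball of a real vector space of dimension at most $D^2$. That ball can be split into at most $(1+2/\epsilon)^{D^2}$ cells of diameter at most $2\epsilon$. The encoder records the cell containing $\rho_{A|x}$, and the decoder resamples $x$ from $p$ conditioned on that cell. Each $\rho_{A|x}$ is thereby replaced by an average over its cell. ∎

### B. MPDOs with no approximate RG transformation

We now mix classical MPDOs that are written in different bases. Let $q$ be a prime, $\zeta=e^{2\pi i/q}$ and $2\le k\le q+1$. Choose pairwise non-commuting Weyl (generalized Pauli) operators $Z_1,\dots,Z_k$ on $\mathbb C^q$, with phases fixed so that $Z_a^q=\mathbb 1$. Their eigenbases, labeled by $Z_a|x\rangle_a=\zeta^x|x\rangle_a$ with $x\in\mathbb F_q$, are mutually unbiased. Define

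$$
U_a=\sum_{\mathbf x\in\mathbb F_q^L}\zeta^{\sum_i x_ix_{i+1}}\,|\mathbf x\rangle_a\langle\mathbf x|,\qquad
P_a=\frac1q\sum_{j=0}^{q-1}U_a^j,\qquad
\rho_{q,k}^{(L)}\propto\sum_{a=1}^kP_a. \tag{4}
$$

The operator $P_a$ projects onto the strings with $\sum_ix_ix_{i+1}=0$ in basis $a$. Hence $\rho_{q,k}$ is a separable MPDO, with $D\le k(q^2-q+1)$.

The simplest case of interest is $\rho_{2,3}$, with $d=2$ and $D\le9$. One picks an axis $X$, $Y$ or $Z$ at random. One then picks a random spin configuration along that axis with an even number of adjacent down–down pairs.

Each $P_a$ alone can be compressed exactly to dimension $q^3$. It suffices to keep the two end spins of the block and the value of $\sum x_ix_{i+1}$ inside it. The mixture behaves in the opposite way.

**Theorem 1.** Let $l\ge2$ and $L\ge l+4$, and let $\Phi$ be any channel on a block of $l$ sites.

(i) For $\rho=\rho_{2,3}^{(L)}$,

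$$
1-F_e(\Phi)\le263\;T(\Phi(\rho),\rho).
$$

Consequently $d_\epsilon(l,L)^2\ge(1-263\epsilon)\,4^l$.

(ii) For $\rho=\rho_{q,k}^{(L)}$ with $q>k^2$,

$$
F(\Phi(\rho),\rho)\le F_e(\Phi)+6/k.
$$

Consequently $d_\epsilon(l,L)^2\ge\big[(1-\epsilon)^2-6/k\big]\,q^{2l}$.

By (i), a block channel that nearly preserves this one state must be nearly the identity. For $\epsilon\le1/400$ we get $d_\epsilon>2^{l-1}$, so no qubit can be removed. By (ii), for any $\epsilon<1$ a sufficiently large $k$ gives $d_\epsilon\ge(1-\epsilon)q^l/\sqrt2$.

The mechanism is that the block carries a quantum expander. Take $B=\{1,\dots,l\}$. For $\alpha,\beta\in\mathbb F_q$, let $W_{a\alpha\beta}$ be the unitary on $B$ that is diagonal in basis $a$ with eigenvalues

$$
\zeta^{\alpha x_1+x_1x_2+\dots+x_{l-1}x_l+\beta x_l}.
$$

This is the part of $U_a$ that acts on $B$ when the two neighboring spins are $\alpha$ and $\beta$.

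**Lemma 1.** Equip the operators on $B$ with the inner product $\langle O,O'\rangle=\tau(O^\dagger O')$, and set

$$
G(O)=\sum_{a=1}^k\sum_{j=1}^{q-1}\frac1{q^2}\sum_{\alpha,\beta}W_{a\alpha\beta}^{-j}\,O\,W_{a\alpha\beta}^{j}.
$$

Then $G$ is self-adjoint and $G(\mathbb 1)=k(q-1)\mathbb 1$. For every $l\ge2$, the norm of $G$ on traceless operators is at most

$$
\lambda:=q-2+2\sqrt{(k-1)(q-1)}.
$$

For $\rho_{2,3}$ the two values are $3$ and $2\sqrt2$. A channel that preserves the state must nearly preserve each $W_{a\alpha\beta}$, so its Kraus operators nearly commute with them. The gap then forces the Kraus operators to be nearly scalar.

## IV. Example in the trivial phase

In Eq. (4) the basis is chosen once for the whole chain. This global choice can be replaced by local randomness.

Let $C$ be a qubit unitary with $C^3=\mathbb 1$ that cyclically permutes $X,Y,Z$ by conjugation. At each site draw $a_i\in\mathbb Z_3$ and $x_i,b_i\in\mathbb Z_2$ independently and uniformly. Put site $i$ in the state

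$$
C^{a_i}|x_i\rangle\otimes|a_{i+1}-a_i\rangle\otimes|x_ix_{i+1}+b_i+b_{i+1}\rangle\in\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^2, \tag{5}
$$

and let $\varrho^{(L)}$ be the average state.

This is an MPDO with virtual index $(a_i,x_i,b_i)$ and $d=D=12$. Its tensor gives unit trace for every $L$. A constant-depth circuit prepares it exactly from a product state, because each site needs only its right neighbor's random variables. It is therefore in the trivial phase. The bits $b_i$ impose a parity constraint by local operations, as in the preparation of the toric-code boundary state [7].

**Theorem 2.** For $\varrho^{(L)}$, with $l\ge2$ and $L\ge l+4$,

$$
d_\epsilon(l,L)^2\ge(1-210\epsilon)\,4^l .
$$

So approximate block RG does not reach the fixed point even throughout the trivial phase.

## V. Classification of 1D mixed-state quantum phases

Theorem 2 also shows a limitation of block arguments. The state $\varrho$ can be erased and prepared again by a shallow circuit, although its blocks are incompressible. We now rule out all circuits for a different MPDO.

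Each site holds three qubits, which form tracks $1,2,3$. For tracks $a\ne b$ and $n\ge0$, let $C_{ab}(n)$ be the layer of CNOT gates acting on basis strings by

$$
x_a(i)\mapsto x_a(i)+x_b(i-n)\qquad\text{for all }i\in\Lambda_L .
$$

Let $\mathcal G$ consist of the twelve layers with $n\in\{0,1\}$. Each $s\in\mathcal G$ is a Hermitian permutation matrix with $\tau(s)=2^{-L}$. Define

$$
\sigma^{(L)}=\frac{1}{12\,(1+2^{-L})\,8^L}\sum_{s\in\mathcal G}(\mathbb 1+s). \tag{6}
$$

This is an MPDO with $d=8$ and $D\le30$. Each term $\mathbb 1+s$ is diagonal in a product basis, so $\sigma^{(L)}$ is separable.

**Theorem 3.** There is an absolute constant $c_0$ with the following property. Let $r\ge1$. Let $\mathcal E$ be a range-$r$ channel from this chain to a chain with site dimensions $\tilde d_i\ge1$, and let $\mathcal F$ be a range-$r$ channel back. If

$$
T\big(\mathcal F\circ\mathcal E(\sigma^{(L)}),\sigma^{(L)}\big)\le1/25,
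$$

then

$$
\sum_{i\in\Lambda_L}\log_2\tilde d_i\ \ge\ 3L\Big[1-c_0\,(r/L)^{1/7}\Big].
$$

The rate of three qubits per site is attained by doing nothing. The condition $r=o(L)$ cannot be dropped, since a channel of range $L$ can prepare $\sigma^{(L)}$ from scratch.

**Corollary 1.** Every family of states in the phase of $\sigma$ lives on at least $(3-o(1))L$ qubits. In particular, the phase contains no MPDO with bounded $d_0(l,L)$, and hence no MPDO with a converging exact RG flow.

*Proof.* The first statement follows from Theorem 3 and the triangle inequality. Suppose that an MPDO in the phase had $d_0(l,L)\le\tilde d$ for all $l$ and $L$. Fix $l\ge\log_2\tilde d$ and compress all blocks of length $l$. The block maps $\mathcal F\circ\mathcal E$ commute and each fixes the state, so this step is exactly reversible. It gives a state in the same phase on $L+O(1)$ qubits, which is a contradiction. ∎

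The proof of Theorem 3 shows that the joint state of the output and the environment is locally almost invariant under $\mathcal G$. We then need invariance under a layer $C_{ab}(m)$ with $m>r$. Writing that layer as a word in $\mathcal G$ would multiply the error by the length of the word. The next lemma avoids this loss.

**Lemma 2.** Let $\omega$ be any state of the three-track chain together with an auxiliary chain $E$. Write $\omega_J$ for its marginal on both chains in a region $J$. Let $K$ be an interval, let $m,N\ge1$, and put $J=K^{m+N+1}$. Suppose that $\delta\ge0$ and

$$
1-\mathrm{Aff}\big(\omega_J,(s\omega s)_J\big)\le\delta^2/2\qquad\text{for all }s\in\mathcal G .
$$

Then for all $a\neq b$,

$$
T\Big(\omega_K,\big(C_{ab}(m)\,\omega\,C_{ab}(m)\big)_K\Big)\le7\sqrt\gamma,\qquad \gamma:=\delta+\frac{2(m+1)}N .
$$

Invariance under these long-range layers decouples the output from the environment. The channel $\mathcal F\circ\mathcal E$ must then transmit almost three qubits per site.

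## VI. Conclusion and discussions

Approximate RG flows do not exist for general MPDOs. The dimension needed to compress a block can be essentially the full dimension, and it can be exponential inside the trivial phase. There is also a phase in which no state has fewer degrees of freedom per site than the MPDO we started from. A classification of all MPDOs cannot therefore proceed by coarse-graining alone. All our examples are mixtures of classical states, each of which compresses exactly.

These results do not affect the structure theorem of Ref. [6], which assumes an exact flow. They concern the global trace distance, and say nothing about schemes that preserve only local observables. We have not optimized the constants or the exponent $1/7$.

We leave two questions open. The first is to characterize the MPDOs with bounded $d_\epsilon$. Our examples suggest that an amenability condition on the vertical operators plays the role that finite dimensionality plays for exact flows. The second is whether Theorem 3 holds, for suitable MPDOs, at every error below one.

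## Appendix A: Proofs of lemmas

### 1. Proof of Lemma 1

The terms $j$ and $-j$ of $G$ are adjoint to each other, so $G$ is self-adjoint. Clearly $G(\mathbb 1)=k(q-1)\mathbb 1$. The non-identity Weyl strings $w=w_1\otimes\cdots\otimes w_l$ form an orthonormal basis of the traceless operators. Let $n(w)$ be the leftmost site at which $w$ is not the identity.

Fix $a$. The factor $w_i$ shifts the label of basis $a$ by some $c_i\in\mathbb F_q$, and $c_i=0$ exactly when $w_i$ is proportional to a power of $Z_a$. For $j\ne0$, the average over $\alpha,\beta$ annihilates $w$ unless $c_1=c_l=0$. If $w$ survives, the $(a,j)$ term of $G$ maps it to a phase times the Weyl string

$$
w\prod_{i=1}^l Z_{a,i}^{-j(c_{i-1}+c_{i+1})},\qquad c_0=c_{l+1}=0,
$$

where $Z_{a,i}$ is $Z_a$ at site $i$. Put $n=n(w)$. There are two cases.

- **Case $c_n\ne0$.** If $n=1$, the string is annihilated. Otherwise each of the at most $q-1$ images has leftmost site $n-1$.
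- **Case $c_n=0$.** Then $w_n\propto Z_a^e$ with $e\ne0$. Each image is the identity to the left of $n$, and has factor $Z_a^{e-jc_{n+1}}$ at $n$. This factor is trivial for at most one $j$. For that $j$ we have $c_{n+1}\ne0$, so the leftmost site is $n+1$. The other images have leftmost site $n$.

The second case occurs for at most one $a$, because the $Z_a$ do not commute.

Give $w$ the weight $h(w)=y^{n(w)}$, where $y=\sqrt{(k-1)(q-1)}\ge1$. Relative to $h(w)$, the total weight of the images is at most $(q-1)/y$ in the first case and at most $q-2+y$ in the second. Since $(q-1)/y\le q-2+y$,

$$
\sum_{w'}|\langle w',G(w)\rangle|\,h(w')\le\Big[\frac{(k-1)(q-1)}y+q-2+y\Big]h(w)=\lambda\,h(w).
$$

The Schur test for a Hermitian matrix now bounds the norm by $\lambda$. ∎

### 2. Proof of Lemma 2

Relabel the tracks so that $(a,b)=(1,3)$. We may assume $\gamma\le1$. For $0\le n\le m$, put $u_n=C_{13}(n)$ and $v_n=C_{23}(n)$. These commuting involutions generate an abelian group $\Gamma$.

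Conjugation by $C_{ab}(n)$ acts on the single-qubit Pauli operators by

$$
Z_{a,i}\mapsto Z_{a,i}Z_{b,i-n},\qquad X_{b,i}\mapsto X_{b,i}X_{a,i+n}, \tag{A1}
$$

where the first index is now the track. It fixes all other $X$'s and $Z$'s.

**Step 1: nested invariant algebras.** For $0\le j\le N+1$, let $\mathcal N_j$ be the $*$-algebra generated by:

- all operators on $E_K$, and $X_3$ on $K$;
- $Z_1$ and $Z_2$ on $K^j$;
- $X_1$ and $X_2$ on $K^{j+m}$;
- $Z_3$ on $J$.

These algebras increase with $j$. Each contains all operators on $K$ and is supported in $J$. By Eq. (A1), each is invariant under $\Gamma$. For $s\in\{C_{12}(0),C_{21}(0),C_{12}(1)\}$, Eq. (A1) also gives $s\mathcal N_js\subset\mathcal N_{j+1}$. Since $s^2=\mathbb 1$,

$$
\mathcal N_{j-1}\subset s\mathcal N_js\subset\mathcal N_{j+1}\qquad(1\le j\le N). \tag{A2}
$$

For a unital $*$-algebra $\mathcal N$, let $\mathbb E_{\mathcal N}$ be the trace-preserving conditional expectation onto it, and set

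$$
\mathrm{Aff}_{\mathcal N}(\nu,\nu')=\mathrm{Aff}(\mathbb E_{\mathcal N}\nu,\mathbb E_{\mathcal N}\nu').
$$

Conditional expectations are channels, so this quantity does not increase when $\mathcal N$ grows.

**Step 2: spectral measures.** For a state $\nu$, the operator $\xi_j^\nu=\sqrt{\mathbb E_{\mathcal N_j}\nu}$ is a unit vector in Hilbert–Schmidt norm. The group $\Gamma$ acts unitarily on this space by conjugation. Let $\mu_j^\nu$ be the spectral measure of $\xi_j^\nu$, which is a probability distribution on the characters $\chi$ of $\Gamma$.

For a subgroup $H$, let $H^\perp$ be the set of characters trivial on $H$. Because $\mathcal N_j$ is $\Gamma$-invariant,

$$
\sum_\chi\mu_j^\nu(\chi)\chi(g)=\mathrm{Aff}_{\mathcal N_j}(\nu,g\nu g),\qquad
\mu_j^\nu(H^\perp)=\frac1{|H|}\sum_{g\in H}\mathrm{Aff}_{\mathcal N_j}(\nu,g\nu g). \tag{A3}
$$

Put $\mu^\nu=\frac1N\sum_{j=1}^N\mu_j^\nu$ and $\mu=\mu^\omega$.

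**Step 3: approximate covariance.** Let $s$ be one of the three layers in Eq. (A2). The hypothesis gives $\|\xi_j^\omega-\xi_j^{s\omega s}\|_2\le\delta$. The trace distance between two unit vectors is at most their norm distance. Hence, for every set $\Xi$ of characters,

$$
|\mu(\Xi)-\mu^{s\omega s}(\Xi)|\le\delta. \tag{A4}
$$

Next, let $H$ and $sHs$ both be subgroups of $\Gamma$. For $g\in H$, unitary invariance gives

$$
\mathrm{Aff}_{\mathcal N_j}(s\omega s,\,gs\omega sg)=\mathrm{Aff}_{s\mathcal N_js}\big(\omega,(sgs)\,\omega\,(sgs)\big).
$$

By Eq. (A3), the numbers $t_j=\mu_j^\omega((sHs)^\perp)$ form a non-increasing sequence in $[0,1]$. By Eq. (A2),

$$
t_{j+1}\le\mu_j^{s\omega s}(H^\perp)\le t_{j-1}.
$$

Subtracting $t_j$ and averaging over $j$ produces telescoping sums, so

$$
\big|\mu^{s\omega s}(H^\perp)-\mu\big((sHs)^\perp\big)\big|\le1/N. \tag{A5}
$$

Now let $\Xi$ be a disjoint union of at most $m+1$ sets $H_n^\perp\setminus H_n'^{\perp}$, where $H_n\subset H_n'$ and both $H_n'$ and $sH_n's$ lie in $\Gamma$. Apply Eq. (A4) once to $\Xi$, and Eq. (A5) to each subgroup. This gives

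$$
\Big|\mu(\Xi)-\sum_n\mu\big((sH_ns)^\perp\setminus(sH_n's)^\perp\big)\Big|\le\gamma. \tag{A6}
$$

**Step 4: ping-pong.** For a nontrivial character $\chi$, its *degree* is the smallest $n$ with $(\chi(u_n),\chi(v_n))\ne(+,+)$, and its *symbol* is that pair of signs. Let $p_{-+}$, $p_{+-}$ and $p_{--}$ be the $\mu$-probabilities of the three symbols. Let $\Gamma_n$ be generated by the $u_i$ and $v_i$ with $i<n$.

The layer $C_{12}(0)$ fixes $u_n$ and sends $v_n$ to $u_nv_n$. The symbol $(-,+)$ corresponds to the event $\bigsqcup_n\langle\Gamma_n,v_n\rangle^\perp\setminus\Gamma_{n+1}^\perp$. Conjugating these subgroups gives the event for $(-,-)$. Equation (A6), and the same argument with $C_{21}(0)$, give

$$
|p_{-+}-p_{--}|\le\gamma,\qquad|p_{+-}-p_{--}|\le\gamma. \tag{A7}
$$

The layer $s=C_{12}(1)$ fixes $u_n$ and sends $v_n$ to $v_nu_{n+1}$. Consider

$$
\Xi=\bigsqcup_{n=1}^m\Gamma_n^\perp\setminus\langle\Gamma_n,u_n\rangle^\perp .
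$$

This is the event that the degree is at least one and the symbol begins with $-$. The group $\langle\Gamma_n,u_n\rangle$ is invariant under $s$, and

$$
s\Gamma_ns=\langle\Gamma_{n-1},\,u_{n-1},\,v_{n-1}u_n\rangle .
$$

A character that is trivial on $s\Gamma_ns$ but not on $\langle\Gamma_n,u_n\rangle$ has $\chi(v_{n-1})=-1$. It therefore has degree $n-1$ and symbol $(+,-)$. By Eq. (A6), $\mu(\Xi)\le p_{+-}+\gamma$.

Since $u_0\in\mathcal G$, Eq. (A3) and the hypothesis give $\mu(\chi(u_0)=-1)\le\delta^2/4\le\gamma$. Thus

$$
p_{-+}+p_{--}\le p_{+-}+2\gamma .
$$

Together with Eq. (A7), this yields $p_{-+}\le3\gamma$, $p_{--}\le4\gamma$ and $p_{+-}\le5\gamma$. The trivial character therefore has probability at least $1-12\gamma$.

Every $\mathcal N_j$ contains the operators on $K$, so Eq. (A3) gives

$$
\mathrm{Aff}\big(\omega_K,(u_m\omega u_m)_K\big)\ge\sum_\chi\mu(\chi)\chi(u_m)\ge1-24\gamma .
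$$

By Eq. (1), the trace distance is at most $\sqrt{48\gamma}\le7\sqrt\gamma$. ∎

## Appendix B: Proofs of theorems

### 1. Proof of Theorem 1

Write $\rho=q^{-L}\mathcal Z^{-1}\sum_a\sum_{j=0}^{q-1}U_a^j$, where $\mathcal Z=\sum_{a,j}\tau(U_a^j)$. For $j\ne0$ the matrix $(q^{-1/2}\zeta^{jxy})_{x,y}$ is unitary, so $|\tau(U_a^j)|\le q^{1-L/2}\le q^{-2}$. Hence

$$
|\mathcal Z/k-1|\le(q-1)/q^2. \tag{B1}
$$

Let $K_i$ be Kraus operators of $\Phi$, and define

$$
f=\sum_{a}\sum_{j\neq0}\frac1{q^2}\sum_{\alpha,\beta}\tau\big(W_{a\alpha\beta}^{-j}\,\Phi(W_{a\alpha\beta}^j)\big)=\sum_i\langle K_i,G(K_i)\rangle .
$$

We have $\sum_i\langle K_i,K_i\rangle=1$, and the scalar parts of the $K_i$ have total weight $F_e=F_e(\Phi)$. Lemma 1 gives

$$
f\le k(q-1)F_e+\lambda(1-F_e). \tag{B2}
$$

**An observable that measures $f$.** Label basis strings on $A$ by $\mathbf y=(y_{l+1},\dots,y_L)$, and put $\phi(\mathbf y)=\sum_{i=l+1}^{L-1}y_iy_{i+1}$. Then

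$$
U_a^j=\sum_{\mathbf y}\zeta^{j\phi(\mathbf y)}\,|\mathbf y\rangle_a\langle\mathbf y|\otimes W_{a\,y_L\,y_{l+1}}^{\,j}. \tag{B3}
$$

Let $\Theta_a$ project onto $y_{l+1}+y_{l+3}\ne0$ in basis $a$, and set

$$
O_a=\Theta_a\sum_{j\ne0}U_a^{-j}=\Theta_a(qP_a-\mathbb 1).
$$

The spin $y_{l+2}$ enters Eq. (B3) only through the term $y_{l+2}(y_{l+1}+y_{l+3})$ of $\phi$. On the support of $\Theta_a$, averaging over $y_{l+2}$ therefore annihilates every nonzero power of $\zeta^\phi$.

Consider $\tau(\Theta_aU_a^{-j}\Phi(U_b^{j'}))$ with $j\ne0$. If $b\ne a$, the overlaps $|{}_a\langle\mathbf y|\mathbf y'\rangle_b|^2$ are constant, so this quantity vanishes. If $b=a$, it vanishes unless $j'=j$. Since $l+3<L$, the condition defining $\Theta_a$ holds with probability $(q-1)/q$ for each value of $(y_L,y_{l+1})$. Summing over $a$ and $j$, we obtain

$$
\sum_a\mathrm{tr}\big(O_a\Phi(\rho)\big)=\frac{q-1}{q\mathcal Z}\,f. \tag{B4}
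$$

For the identity channel, $f=k(q-1)$.

**Part (i).** Here $q=2$ and $k=3$, so $\|O_a\|\le1$ and $\mathcal Z\le15/4$. With $T=T(\Phi(\rho),\rho)$, Eqs. (B2) and (B4) give

$$
6T\ge\frac{3-f}{2\mathcal Z}\ge\frac2{15}\,(3-2\sqrt2)(1-F_e).
$$

The claim follows because $45(3+2\sqrt2)<263$.

**Part (ii).** The Cauchy–Schwarz inequality gives $F(\rho,\nu)\le\mathrm{rank}(\rho)\,\mathrm{tr}(\rho\nu)$. Also $\mathrm{rank}(\rho)\le\sum_a\mathrm{tr}P_a$. Hence

$$
F(\rho,\Phi(\rho))\le\sum_a\mathrm{tr}\big(P_a\Phi(\rho)\big).
$$

The projectors $P_a$ and $\Theta_a$ commute, so

$$
P_a\le\tfrac1q(O_a+\mathbb 1)+(\mathbb 1-\Theta_a).
$$

The last term acts on $A$, so $\Phi$ does not change its expectation. For $j\ne0$, averaging over $x_1$ shows that $|\tau(W_{b\alpha\beta}^j)|\le1/q$. Together with $\tau(\mathbb 1-\Theta_a)=1/q$ and Eq. (B3), this gives

$$
\mathrm{tr}\big((\mathbb 1-\Theta_a)\rho\big)\le\frac k{\mathcal Z}\Big(\frac1q+\frac{q-1}{q^2}\Big)\le\frac{2k}{q\mathcal Z}.
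$$

By Eq. (B1), $\mathcal Z\ge k(q-1)/q$. Combining these bounds with Eqs. (B2) and (B4),

$$
F\le F_e+\frac\lambda{kq}+\frac kq+\frac{2k}{q-1}.
$$

Since $\lambda\le q+2\sqrt{kq}$ and $q-1\ge k^2$, the last three terms sum to at most $6/k$.

In both parts, the bound on $d_\epsilon$ follows from Eqs. (1) and (2). ∎

### 2. Proof of Theorem 2

Call the three registers in Eq. (5) the qubit, the link $g_i=a_{i+1}-a_i$, and the tag.

For $i\in B$ we have $a_i-a_1=g_1+\dots+g_{i-1}$. For $i\in A$ we have $a_i-a_1=-(g_i+\dots+g_L)$. So there are unitaries $V_A$ and $V_B$, each controlled by the links on its own side, that together rotate every qubit to $C^{a_1}|x_i\rangle$.

The variable $a_1$ is independent of the links. Given the $x_i$, the tags are uniform subject to having total parity $\sum_ix_ix_{i+1}$. After applying $V_A\otimes V_B$, the state is therefore the product of a state of the links and

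$$
\rho'=\frac1{3\cdot4^L}\sum_{a=1}^3\big(\mathbb 1+U_a\otimes Z_{\rm tag}^{\otimes L}\big),
$$

where the $U_a$ are those of $\rho_{2,3}$. The links in $B$ are uniformly distributed.

Let $\Phi=\mathcal F\circ\mathcal E$ be an $\epsilon$-compression. Define a channel $\Psi$ on the qubits and tags of $B$ as follows: append uniformly random links, apply $V_B^\dagger$, then $\Phi$, then $V_B$, and discard the links. Then $\Psi$ passes through $\tilde B$, and $T(\Psi(\rho'),\rho')\le\epsilon$.

Repeat the computation of Eq. (B4) with the observables $O_a\otimes Z_{\rm tag}^{\otimes L}$. Their total expectation in $\Psi(\rho')$ is $f'/6$, where

$$
f'=\sum_i\big\langle K_i,(G\otimes\mathcal U)(K_i)\big\rangle .
$$

Here the $K_i$ are Kraus operators of $\Psi$, and $\mathcal U$ is conjugation by $Z_{\rm tag}^{\otimes l}$. For the identity channel $f'=3$, so $3-f'\le36\epsilon$.

Let $F'$ be the total weight of the components of the $K_i$ that act as the identity on the qubits. Since $\mathcal U$ is unitary, Lemma 1 gives $f'\le3F'+2\sqrt2\,(1-F')$. Thus

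$$
1-F'\le36(3+2\sqrt2)\,\epsilon\le210\epsilon .
$$

Finally, $F'$ is the entanglement fidelity of the $l$-qubit channel $O\mapsto\mathrm{tr}_{\rm tag}\Psi(O\otimes\pi)$. This channel passes through $\tilde B$, so Eq. (2) completes the proof. ∎

### 3. Proof of Theorem 3

Write $\sigma=\sigma^{(L)}$ and $\Phi=\mathcal F\circ\mathcal E$. Let $V$ be a dilation of $\Phi$ of range $2r$. In this proof $B$ denotes the whole output chain and $E$ the environment chain.

Let $|\Omega\rangle$ be the site-by-site maximally entangled state of the input and a reference chain $Q$. Set

$$
|\psi\rangle_{BEQ}=V|\Omega\rangle,\qquad\omega=\psi_{BE}=V\pi V^\dagger .
$$

By Eq. (3), the marginals of $\omega$ factorize over regions with disjoint $2r$-neighborhoods. For $s\in\mathcal G$, the marginals of $s\omega s$ factorize over regions with disjoint $(2r+1)$-neighborhoods.

**Step 1: global overlaps.** Fix $s\in\mathcal G$. Permutation matrices have nonnegative trace, so Eq. (6) gives $\mathrm{tr}(s\sigma)\ge1/12$. Therefore

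$$
\mathrm{tr}(s\Phi(\sigma))\ge\frac1{12}-\frac2{25}=\frac1{300}.
$$

Expand $\sigma$ into its 24 terms. Some $u\in\mathcal G\cup\{\mathbb 1\}$ must satisfy

$$
\langle\psi|s_B\otimes u^{\mathsf T}_Q|\psi\rangle=\tau(s\Phi(u))\ge1/600 .
$$

Tracing out $Q$ removes $u$ and does not decrease the affinity. Hence

$$
\mathrm{Aff}(\omega,s\omega s)\ge600^{-2}. \tag{B5}
$$

Moreover $\sigma\le2\pi$, so $\omega_B=\Phi(\pi)\ge\Phi(\sigma)/2$. Operator monotonicity of the square root and Eq. (1) give

$$
\mathrm{Aff}(\omega_B,\pi)\ge\tfrac12\,\mathrm{Aff}(\Phi(\sigma),\sigma)\ge12/25. \tag{B6}
$$

**Step 2: local invariance.** Put $\theta=\lfloor(L/r)^{1/7}\rfloor$. We may assume that $\theta$ exceeds any fixed constant, since otherwise the theorem holds trivially for large $c_0$. Set

$$
w=\theta r,\qquad m=w+12r,\qquad N=\theta^2m .
$$

Let $R$ be an interval of $w$ sites at a uniformly random position. Put $K=R^{4r}$ and $J=K^{m+N+1}$, so that $|J|=O(\theta^3r)$. Define

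$$
\Delta(J)=1-\mathrm{Aff}(\omega_{B_J},\pi)+\sum_{s\in\mathcal G}\big[1-\mathrm{Aff}(\omega_J,(s\omega s)_J)\big].
$$

The ring contains $\kappa=\lfloor L/(|J|+4r+2)\rfloor$ translates $J_1,\dots,J_\kappa$ of $J$ with disjoint $(2r+1)$-neighborhoods, and $1/\kappa=O(\theta^{-4})$. Restrict Eqs. (B5) and (B6) to their union. Each affinity then factorizes, and $1-x\le-\ln x$ gives

$$
\sum_{i=1}^\kappa\Delta(J_i)\le24\ln600+\ln(25/12).
$$

Averaging over rotations of the ring shows that $\mathbb E\,\Delta(J)=O(\theta^{-4})$.

Lemma 2 applies with $\delta=\sqrt{2\Delta(J)}$ and $\gamma=\delta+2(m+1)/N$. By Jensen's inequality,

$$
\mathbb E\,\delta=O(\theta^{-2}),\qquad\mathbb E\sqrt\gamma=O(\theta^{-1}). \tag{B7}
$$

**Step 3: decoupling.** Since $m=|K|+4r$, the intervals $K-m$, $K$ and $K+m$ have disjoint $2r$-neighborhoods. The state $\omega$ is therefore a product across them. They lie in $J$, so Eq. (1) gives $T(\omega_{B_{K\pm m}},\pi)\le\delta$.

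The gates of $C_{ab}(m)$ that touch $K$ are of two kinds. The first has its control on track $b$ in $K-m$ and its target on track $a$ in $K$. The second has its control on track $b$ in $K$ and its target on track $a$ in $K+m$.

If the outside qubits are maximally mixed and then discarded, these gates implement a channel $\mathcal T_{ab}$ on $K$. It applies an independent uniformly random power of $X$ to each qubit of track $a$, and of $Z$ to each qubit of track $b$. Lemma 2 thus gives

$$
T(\omega_K,\mathcal T_{ab}(\omega_K))\le7\sqrt\gamma+2\delta .
$$

The composition $\mathcal T_{12}\circ\mathcal T_{23}\circ\mathcal T_{31}$ completely depolarizes $B_K$. By the triangle inequality and contractivity of $T$,

$$
T\big(\omega_K,\ \pi_{B_K}\otimes\omega_{E_K}\big)\le\eta:=21\sqrt\gamma+6\delta. \tag{B8}
$$

By Eq. (B7), $\mathbb E\,\eta=O(1/\theta)$.

**Step 4: counting qubits.** Let $Y_1$ consist of $B$ and $E$ on $K$, with $B_R$ removed. Let $Y_2$ consist of $B$ and $E$ outside $K$.

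We use the continuity bound of Ref. [25]. For two states on $XY$ at trace distance at most $\eta\le1$, the conditional entropies $S(X|Y)$ differ by at most $2\eta\log_2\dim X+2$. For $\eta\le1$, Eq. (B8) therefore gives

$$
S(B_R|Y_1)\ge3w(1-2\eta)-2 .
$$

Split the reference into $Q_1=Q_{R^{2r}}$ and the rest, $Q_2$. By Eq. (3), $B_RQ_1$ and $Y_2Q_2$ are in a product state. Since $\psi$ is pure,

$$
S(B_R|Y_1)=-S(B_R|Y_2Q)=-S(B_R|Q_1)=-S(B_R|Q).
$$

Also $S(B_R)\ge S(B_R|Y_1)$, so the mutual information satisfies $I(B_R:Q)\ge2S(B_R|Y_1)$.

On the other hand, $\mathcal F$ has range $r$, so $B_R$ is the output of a channel acting on the intermediate sites in $R^r$. Data processing gives $I(B_R:Q)\le2\sum_{i\in R^r}\log_2\tilde d_i$. Hence

$$
\sum_{i\in R^r}\log_2\tilde d_i\ge3w(1-2\eta)-2 .
$$

This inequality also holds for $\eta>1$, because its right side is then negative. Averaging over the position of $R$ gives

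$$
\frac{w+2r}L\sum_{i\in\Lambda_L}\log_2\tilde d_i\ge3w\big(1-O(1/\theta)\big)-2 .
$$

Since $w=\theta r$ and $r\ge1$, we conclude that $\sum_i\log_2\tilde d_i\ge3L\,(1-O(1/\theta))$. ∎
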